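\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainhypothesis}[theorem]{Main hypothesis}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\range}{\operatorname{Im}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ds}{D_{\mathrm{SVG}}}
\newcommand{\Df}{D_{\mathrm{FI}}}

\title{A short proof of the explicit separation \\ between fast and slow spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quas, Thieullen and Zarrabi proved that a two-sided sequence of bounded operators on a Banach space which has a \emph{singular value gap} (SVG) and is \emph{fast invertible} (FI) admits an equivariant splitting into fast and slow spaces, with an explicit lower bound on their angle. We give a short proof of their theorem in its full generality. We first show, by telescoping a scalar identity, that the growth of $d$-dimensional volumes is multiplicative up to a constant. The angle bound then follows by passing to a limit. No singular value decomposition in Banach spaces, exterior product or graph transform is needed. The constants improve on the original ones, in Banach as well as in Hilbert spaces.
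\end{abstract}

\section{Introduction}

Fix an integer $d\geq1$, a real Banach space $X$, and bounded operators $A_k:X\to X$, $k\in\Z$. They may have kernels, and their norms may be unbounded in $k$. Write
\[
A(k,n):=A_{k+n-1}\cdots A_k,\qquad A(k,0):=\Id .
\]
The problem is to split $X$ equivariantly into a \emph{fast space} $E_k$ of dimension $d$ and a \emph{slow space} $F_k$, and to bound from below their \emph{minimal gap}, where
\[
\gamma(E,F):=\inf\{\dist(u,F): u\in E,\ \|u\|=1\}.
\]
The assumptions involve only the singular values
\[
\sigma_i(T):=\sup_{\dim Y=i}\ \inf_{u\in Y,\ \|u\|=1}\|Tu\|,
\qquad \Pi(T):=\sigma_1(T)\cdots\sigma_d(T).
\]
For $T=A(k,n)$ we write $\sigma_i(k,n)$ and $\Pi(k,n)$. We take $\dim X>d$. (If $\dim X=d$, then $E_k=X$ and only item~\ref{it:2} of the theorem below has content. Its proof is unchanged, with $\sigma_{d+1}=0$.)

\begin{mainhypothesis}\label{hyp}
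There are constants $\Ds,\Df\geq1$ and $\tau,\mu>0$ such that, for all $k\in\Z$ and $m,n\geq0$, we have $\sigma_d(k,n)>0$ and
\begin{gather}
\frac{\max\big\{\|A_{k+n}\|\,\sigma_{d+1}(k,n),\ \|A_k\|\,\sigma_{d+1}(k+1,n)\big\}}{\sigma_d(k,n+1)}
\leq \Ds e^{-n\tau}, \tag{SVG}\\
\frac{\Pi(k-m,m+n)}{\Pi(k-m,m)\,\Pi(k,n)}\geq \Df^{-1}e^{-m\mu}. \tag{FI}
\end{gather}
\end{mainhypothesis}

Bochi and Gourmelon \cite{BG} showed that a gap between singular values characterizes domination for continuous invertible matrix cocycles over a compact base. Blumenthal and Morris \cite{BM} extended this to injective operators on Banach spaces, and gave explicit constants for uniformly invertible matrices. Hypothesis~\ref{hyp} is that of Quas, Thieullen and Zarrabi \cite{QTZ}, who introduced (FI) to dispense with injectivity and compactness.

The norm of $X$ enters through one constant. A family $(w_1,\dots,w_d)$ of unit vectors is \emph{Auerbach} if each of them is at distance $1$ from the span of the others. As in \cite{QTZ}, let $\Delta_d(X)$ be the supremum of $\|\sum_j\lambda_jw_j\|$ over Auerbach families and over $\sum_j\lambda_j^2=1$. Put
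\[
\kappa:=\big(\Delta_d(X)\,\Delta_d(X^*)\big)^d .
\]
Then $1\leq\kappa\leq d^d$ by the Cauchy--Schwarz inequality, and $\kappa=1$ for a Hilbert space. We prove the following.

\begin{theorem}\label{thm}
Assume hypothesis \ref{hyp} and define
\[
\rho:=\frac\mu\tau,\qquad
H:=\frac{72\,d(d+1)\,\kappa^3\Df\Ds}{(1-e^{-\tau})^2},\qquad
\gamma_*:=\frac{H^{-\rho}\,e^{-\mu(\rho+4)/2}}{2\kappa^2\Df}.
\]
There are splittings $X=E_k\oplus F_k$ into closed subspaces such that, for every $k\in\Z$:
\begin{enumerate}
\item\label{it:1} $\dim E_k=d$, \ $A_kE_k=E_{k+1}$, \ $A_kF_k\subset F_{k+1}$, \ and \ $\gamma(E_k,F_k)\geq\gamma_*$;
\item\label{it:2} for all $m,n\geq0$,
\[
\frac{\Pi(k-m,m+n)}{\Pi(k-m,m)\,\Pi(k,n)}\geq\frac{\gamma_*}{\kappa};
\]
\item\label{it:3} if $\displaystyle e^{n\tau}\geq\frac{48(d+1)\Ds}{(1-e^{-\tau})\gamma_*}$, then for all unit vectors $u\in E_k$ and $v\in F_k$,
\begin{itemize}
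\item $\|A(k,n)u\|\geq\frac35\,\gamma(E_k,F_k)\,\sigma_d(k,n)$,
\item $\|A(k,n)v\|\leq3\,\gamma(F_{k+n},E_{k+n})^{-1}\sigma_{d+1}(k,n)$.
\end{itemize}
\end{enumerate}
\end{theorem}

Weakening the constants gives the main theorem of \cite{QTZ}.

\begin{corollary}[{\cite[theorem 1.2]{QTZ}}]\label{cor}
Assume hypothesis \ref{hyp}. Take any $K_d\geq\kappa^3$ and put
\[
\Lambda:=2(3d+7)^2K_d\Df\,\frac{\Ds e^\tau}{1-e^{-\tau}},\qquad a:=\frac{\rho(\rho+4)}2 .
\]
Then items \ref{it:1} and \ref{it:2} hold with the respective lower bounds
\[
\frac{\Lambda^{-a}}{5K_d\Df}\qquad\text{and}\qquad
\frac{3\,\Lambda^{-\rho(\rho^2+5\rho+8)/2}}{25K_d\Df^3},
\]
and the two estimates of item \ref{it:3} hold for $n\geq(1+a)\tau^{-1}\log\Lambda$. In a Hilbert space one may take $K_d=1$, and also $\Df=1$ after adjusting $\mu$.
\end{corollary}

The constant $K_d$ of \cite{QTZ} is a product of factors $\geq1$, one of which is at least $\kappa^4$. It is therefore admissible, and so is $\kappa^3\leq d^{3d}$. In \cite{QTZ} each estimate of item~\ref{it:3} loses a further factor $K_d$. We have corrected two misprints in the arXiv statement. The numerator in item~\ref{it:2} is printed there with starting point $k-m-n$ instead of $k-m$. The threshold for $n$ is printed without the factor $\Df$ in $\Lambda$, although the proof given there uses it; remark~\ref{rem} shows that the statement is false if the threshold does not depend on $\Df$.

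To our knowledge, the original proof is the only earlier one that covers the whole theorem. Zhu \cite[appendix B]{Zhu} adapts it to obtain a local version for matrices. Sun and Zhang \cite{SZ} give a simpler proof for bounded sequences of $2\times2$ matrices, under a weaker form of (FI), by a compactness argument that gives no bound on the angle. The proof in \cite{QTZ} starts from an approximate singular value decomposition, writes the subspaces as graphs, and lifts them to $\bigwedge^dX$. It bounds the angle by a two-step bootstrap on a block triangular cocycle, and then derives item~\ref{it:2} from the angle.

We go in the opposite direction. Let $r(S,T)$ be the volume growth of $ST$ divided by the product of the volume growths of $S$ and $T$. By its very form, $r$ satisfies
\begin{equation}\label{eq:identity}
\frac{r(C,B)}{r(C,BZ)}=\frac{r(B,Z)}{r(CB,Z)}.
\end{equation}
Take for $C$ a block of the future, for $B$ the last $m$ operators of the past, and for $Z$ the operator just before them. On the right-hand side, (SVG) makes the numerator and the denominator differ by $O(e^{-m\tau})$, and (FI) keeps the denominator away from $0$. So lengthening the past indefinitely costs only a convergent product. This is item~\ref{it:2}. The angle bound follows because, for operators of rank $d$, the number $r$ is at most the minimal gap between a range and a kernel.

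Several ingredients are borrowed. Building the spaces as limits goes back to Raghunathan \cite{Rag}, and lemma~\ref{lem:close} is a perturbation bound in the manner of Wedin \cite{Wed}. For matrices, $r$ is the expansion rift of Duarte and Klein \cite{DK}, who compare it with an angle. The explicit bounds of \cite[theorem 4]{BM} also come from a ratio of volumes. The ratio $r$ appears in \cite[section 4]{QTZ}, whose super-multiplicativity lemma amounts to \eqref{eq:identity} with $r(B,Z)$ bounded by $1$, and an infinite product like ours is estimated in \cite[section 3]{QTZ}. Lemma~\ref{lem:ullrich} and its proof are due to Ullrich \cite{Ull}. What is new is the direct proof of lemma~\ref{lem:crucial} and the reduction of the theorem to it.

Section~\ref{sec:spaces} constructs $E_k$ and $F_k$ from (SVG). Section~\ref{sec:volume} proves item~\ref{it:2} without using these spaces. Section~\ref{sec:end} proves the other two items and the corollary. Appendix~\ref{app} proves the facts we need about finite rank approximation and determinants. No result of \cite{QTZ} is used. Apart from basic functional analysis, the only fact quoted is the completeness of the Grassmannian.

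\section{Construction of the two equivariant spaces}\label{sec:spaces}

We freely use the following consequences of the definition of $\sigma_i$, which hold for operators between any normed spaces:
\[
\sigma_{i+1}\leq\sigma_i,\qquad
\sigma_i(STZ)\leq\|S\|\,\sigma_i(T)\,\|Z\|,\qquad
|\sigma_i(T)-\sigma_i(T')|\leq\|T-T'\|.
\]

\begin{definition}
Let $\sigma_d(T)>0$ and $0\leq t<1$. A \emph{$t$-approximant} of $T$ is an operator $L$ of rank at most $d$ such that $\|T-L\|\leq t\,\sigma_d(T)$.
\end{definition}

Such an $L$ satisfies $\sigma_d(L)\geq(1-t)\sigma_d(T)>0$, so its rank is exactly $d$. By lemma~\ref{lem:ullrich} we may fix operators $L(k,n)$ of rank at most $d$ with
\[
\|A(k,n)-L(k,n)\|\leq3(d+1)\,\sigma_{d+1}(k,n).
\]
Define
\[
\epsilon_n:=3(d+1)\Ds e^{-n\tau},\qquad
\theta_n:=\sum_{j\geq n}\epsilon_j=\frac{\epsilon_n}{1-e^{-\tau}}.
\]
Since $\sigma_d(k,n+1)\leq\|A_{k+n}\|\sigma_d(k,n)$, property (SVG) implies
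\begin{equation}\label{eq:weak}
\sigma_{d+1}(k,n)\leq\Ds e^{-n\tau}\sigma_d(k,n).
\end{equation}

\begin{lemma}[\bf Three approximants]\label{lem:three}
If $\epsilon_n<1$, then $L(k,n)$ is an $\epsilon_n$-approximant of $A(k,n)$, and each of
\[
L(k,n+1),\qquad A_{k+n}L(k,n),\qquad L(k+1,n)A_k
\]
is an $\epsilon_n$-approximant of $A(k,n+1)$.
\end{lemma}

\begin{proof}
For $L(k,n)$ and $L(k,n+1)$, use \eqref{eq:weak}. The other two operators differ from $A(k,n+1)$ in norm by at most $3(d+1)$ times the numerator of (SVG).
\end{proof}

For nonzero closed subspaces $M,N$, let $\delta(M,N)$ be the supremum of the distances from a unit vector of either space to the other space. For $x\in X$ and $y\in M$ we have $\dist(x,N)\leq\|x-y\|+\delta(M,N)\|y\|$. Hence
\begin{equation}\label{eq:dist}
\dist(x,N)\leq\big(1+\delta(M,N)\big)\dist(x,M)+\delta(M,N)\|x\|,
\end{equation}
which shows that $\log(1+\delta)$ is a metric. The subspaces of dimension $d$ form a complete space for this metric, and so do the closed subspaces of codimension $d$. See \cite[chapter IV, section 2]{Kato} or \cite[section 2.1]{BM}; the metric used there is the Hausdorff distance between unit spheres, which lies between $\delta$ and $2\delta$.

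\begin{lemma}[\bf Comparison of approximants]\label{lem:close}
Let $L,L'$ be $t$-approximants of $T$. Then
\begin{equation}\label{eq:lower}
\|Lx\|\geq(1-t)\,\sigma_d(T)\dist(x,\ker L)\qquad\text{for all }x\in X,
\end{equation}
and both $\delta(\ker L,\ker L')$ and $\delta(\range L,\range L')$ are at most $2t/(1-t)$.
\end{lemma}

\begin{proof}
Given $0<c<\sigma_d(L)$, choose $Y$ of dimension $d$ on which $\|Ly\|\geq c\|y\|$. Then $X=Y\oplus\ker L$. If $y$ is the component of $x$ in $Y$, then $\|Lx\|\geq c\|y\|\geq c\dist(x,\ker L)$. This gives \eqref{eq:lower}.

We have $\|L-L'\|\leq2t\sigma_d(T)$. So a unit vector $x\in\ker L'$ satisfies $\|Lx\|\leq2t\sigma_d(T)$, and \eqref{eq:lower} bounds its distance to $\ker L$. By \eqref{eq:lower} again, a unit vector of $\range L$ can be written $Lx$ with $\|x\|$ below any number exceeding $1/((1-t)\sigma_d(T))$, and it lies within $2t\sigma_d(T)\|x\|$ of $L'x$. Exchanging $L$ and $L'$ completes the proof.
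\end{proof}

\begin{lemma}[\bf Existence and equivariance]\label{lem:spaces}
The limits
\[
E_k:=\lim_{n\to\infty}\range L(k-n,n),\qquad F_k:=\lim_{n\to\infty}\ker L(k,n)
\]
exist and have respectively dimension $d$ and codimension $d$. They satisfy $A_kE_k\subset E_{k+1}$ and $A_kF_k\subset F_{k+1}$. If $\theta_n\leq1/6$, then
\begin{equation}\label{eq:rate}
\delta(\ker L(k,n),F_k)\leq3\theta_n,\qquad \delta(\range L(k,n),E_{k+n})\leq3\theta_n.
\end{equation}
\end{lemma}

\begin{proof}
Let $\epsilon_n<1$. All the approximants in lemma~\ref{lem:three} have rank $d$, so
\[
\ker\big(A_{k+n}L(k,n)\big)=\ker L(k,n),\qquad
\range\big(L(k+1,n)A_k\big)=\range L(k+1,n).
\]
Compare these two approximants with $L(k,n+1)$ by lemma~\ref{lem:close}. In both sequences of the statement, the terms of index $n$ and $n+1$ then satisfy $1+\delta\leq(1+\epsilon_n)/(1-\epsilon_n)$. So the sequences are Cauchy, and \eqref{eq:rate} follows from
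\[
\prod_{j\geq n}\frac{1+\epsilon_j}{1-\epsilon_j}\leq\frac1{1-2\theta_n}\leq1+3\theta_n.
\]
The same comparison shows that
\[
\ker\big(L(k+1,n)A_k\big)\to F_k,\qquad \range\big(A_kL(k-n,n)\big)\to E_{k+1}.
\]
The first space is sent by $A_k$ into $\ker L(k+1,n)$, which tends to $F_{k+1}$. The second is the image under $A_k$ of $\range L(k-n,n)$, which tends to $E_k$. Both inclusions follow by continuity of $A_k$.
\end{proof}

\section{Proof of item \ref{it:2} of theorem \ref{thm}}\label{sec:volume}

We identify a family $U=(u_1,\dots,u_d)$ in $X$ with a map $\R^d\to X$, and a family $\Phi=(\phi_1,\dots,\phi_d)$ in $X^*$ with a map $X\to\R^d$. A family is \emph{normalized} if its members have norm at most $1$. Define the \emph{Jacobian} $\Sigma$ and, for $S$ and $T$ of rank at least $d$, the ratio $r$ by
\[
\Sigma(T):=\sup\{|\det(\Phi TU)|:\Phi,U\text{ normalized}\},\qquad
r(S,T):=\frac{\Sigma(ST)}{\Sigma(S)\,\Sigma(T)}.
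\]
The next proposition concerns only $d\times d$ determinants. It is proved in appendix~\ref{app}.

\begin{proposition}\label{prop}
Let $T,Z$ have rank at least $d$, and let $L,L'$ have rank $d$.
\begin{enumerate}
\item\label{p:1} $\Pi(T)\leq\Sigma(T)\leq\kappa\,\Pi(T)$ \ and \ $0\leq r(T,Z)\leq1$.
\item\label{p:2} If $L$ is a $t$-approximant of $T$, then
\[
|r(T,Z)-r(L,Z)|\leq4d\kappa t,\qquad |r(Z,T)-r(Z,L)|\leq4d\kappa t.
\]
\item\label{p:3} If $SL$ has rank $d$, then $r(SL,Z)=r(L,Z)$.
\item\label{p:4} $r(L',L)\leq\gamma(\range L,\ker L')$.
\end{enumerate}
\end{proposition}

The following lemma is the only step of the proof of theorem~\ref{thm} that uses (FI).

\begin{lemma}[\bf Crucial step]\label{lem:crucial}
For all $k\in\Z$ and $m,n\geq0$,
\[
r\big(A(k,n),A(k-m,m)\big)\geq\gamma_*.
\]
\end{lemma}

\begin{proof}
Fix $k$ and $n$, and call the left-hand side $r_m$. By (FI) and item~\ref{p:1} of proposition~\ref{prop},
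\begin{equation}\label{eq:crude}
1/r_m\leq\kappa^2\Df\,e^{m\mu}.
\end{equation}
Let $N_*:=\lceil\tau^{-1}\log H\rceil$, so that $\epsilon_{N_*}<1$. We improve \eqref{eq:crude} beyond $N_*$.

{\it Part 1.} Let $m\geq N_*$ and put
\[
C:=A(k,n),\qquad B:=A(k-m,m),\qquad Z:=A_{k-m-1}.
\]
For $j\geq m$, the operators $A(k-m,j)$ and $A(k-m,j+1)$ have $\epsilon_j$-approximants of the form $L$ and $SL$, by lemma~\ref{lem:three}. Items \ref{p:2} and \ref{p:3} of the proposition give
\[
\big|r(A(k-m,j),Z)-r(A(k-m,j+1),Z)\big|\leq8d\kappa\epsilon_j.
\]
Summing over $m\leq j<m+n$ yields $r(B,Z)\leq r(CB,Z)+8d\kappa\theta_m$. Since $Z$ is a single operator of the sequence, (FI) gives $1/r(CB,Z)\leq\kappa^2\Df e^\mu$, as in \eqref{eq:crude}. By the identity \eqref{eq:identity},
\begin{equation}\label{eq:step}
\frac{r_m}{r_{m+1}}=\frac{r(B,Z)}{r(CB,Z)}
\leq1+8d\kappa^3\Df e^\mu\theta_m=1+cHe^{\mu-m\tau},
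\end{equation}
where $c:=(1-e^{-\tau})/3$.

{\it Part 2.} Put $y_j:=e^{\mu-j\tau}$. Use \eqref{eq:crude} up to $N_*$ and \eqref{eq:step} afterwards. As $He^{-N_*\tau}\leq1$ and $e^{N_*\mu}\leq H^\rho e^\mu$, we get for every $m\geq0$
\[
1/r_m\leq\kappa^2\Df H^\rho e^\mu\prod_{j\geq0}(1+cy_j).
\]
For $j<\lfloor\rho\rfloor$ we have $1\leq e^{-\tau}y_j$, so $1+cy_j\leq y_j$. For $j=\lfloor\rho\rfloor$ we have $1\leq y_j$, so $1+cy_j\leq\frac43y_j$. The remaining terms $cy_j$ add up to at most $1/3$. Finally
\[
\sum_{0\leq j\leq\rho}\log y_j\leq\mu+\int_0^\rho(\mu-s\tau)\,ds=\mu+\frac{\mu\rho}2.
\]
Since $\frac43e^{1/3}<2$, the product is at most $2e^{\mu+\mu\rho/2}$. Thus $1/r_m\leq1/\gamma_*$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm}, item \ref{it:2}]
Combine lemma~\ref{lem:crucial} with $\Pi\leq\Sigma\leq\kappa\Pi$.
\end{proof}

\section{Proof of items \ref{it:1} and \ref{it:3} of theorem \ref{thm}}\label{sec:end}

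\begin{proof}[Proof of theorem \ref{thm}, item \ref{it:1}]
For large $n$, items \ref{p:4} and \ref{p:2} of proposition~\ref{prop} and lemma~\ref{lem:crucial} give
\[
\gamma\big(\range L(k-n,n),\ker L(k,n)\big)\geq r\big(L(k,n),L(k-n,n)\big)\geq\gamma_*-8d\kappa\epsilon_n.
\]
Any $u\in E_k$ and $v\in F_k$ are limits of vectors from these two spaces, so $\|u-v\|\geq\gamma_*\|u\|$. Hence $\gamma(E_k,F_k)\geq\gamma_*$, and $X=E_k\oplus F_k$ by counting dimensions. The inclusion $A_kE_k\subset E_{k+1}$ is an equality because $A_k$ is injective on $E_k$, by part 1 of the next proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm}, item \ref{it:3}]
Write $T:=A(k,n)$, $L:=L(k,n)$, $\sigma_i:=\sigma_i(T)$ and $\theta:=\theta_n$. The condition on $n$ says exactly that $\theta\leq\gamma_*/16$. As $\gamma_*\leq1/2$, we have $\theta\leq1/32$. Also, $L$ is a $\theta$-approximant of $T$.

{\it Part 1.} Let $u\in E_k$ be a unit vector. Since $\|Lu\|\leq\|Tu\|+\theta\sigma_d$, estimates \eqref{eq:dist}, \eqref{eq:rate} and \eqref{eq:lower} give
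\[
\gamma(E_k,F_k)\leq\dist(u,F_k)
\leq\frac{1+3\theta}{1-\theta}\Big(\frac{\|Tu\|}{\sigma_d}+\theta\Big)+3\theta
\leq\frac87\,\frac{\|Tu\|}{\sigma_d}+5\theta.
\]
The first estimate follows, because $5\theta\leq\frac5{16}\gamma(E_k,F_k)$ and $\frac78\cdot\frac{11}{16}>\frac35$.

{\it Part 2.} Let $g:=\gamma(F_{k+n},E_{k+n})\leq1$. The two projectors of the splitting at $k+n$ have norms $1/g$ and $1/\gamma(E_{k+n},F_{k+n})$, and their sum is $\Id$. So $1/g\leq1+1/\gamma_*\leq3/(2\gamma_*)$, whence $g\geq10\theta$.

Choose $Y$ of dimension $d$ on which $\|Ty\|\geq\frac23\sigma_d\|y\|$. For $y\in Y$ we have $\|Ty-Ly\|\leq\frac32\theta\|Ty\|$, so \eqref{eq:dist} and \eqref{eq:rate} give
\[
\dist(Ty,E_{k+n})\leq5\theta\|Ty\|.
\]
For $f\in F_k$, equivariance gives $\dist(Tf,E_{k+n})\geq g\|Tf\|$. In particular $Y\cap F_k=\{0\}$.

Let $v\in F_k$ be a unit vector. The space $Y\oplus\R v$ has dimension $d+1$, so it contains a unit vector $y+f$, with $y\in Y$ and $f\in\R v$, such that $\|T(y+f)\|\leq\sigma_{d+1}$. Then $\|Ty\|\leq\sigma_{d+1}+\|Tf\|$ and
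\[
g\|Tf\|\leq\sigma_{d+1}+5\theta\|Ty\|\leq\tfrac54\sigma_{d+1}+\tfrac12g\|Tf\|.
\]
Thus $\|Tf\|\leq\frac52\sigma_{d+1}/g$ and $\|Ty\|\leq4\sigma_{d+1}/g$. By \eqref{eq:weak} we have $6\sigma_{d+1}\leq\theta\sigma_d$, so
\[
\|y\|\leq\frac{6\sigma_{d+1}}{g\sigma_d}\leq\frac\theta g\leq\frac1{10}.
\]
Therefore $\|f\|\geq\frac9{10}$ and $\|Tv\|=\|Tf\|/\|f\|\leq3\sigma_{d+1}/g$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
We have $1\leq H\leq(\Lambda e^{-\tau})^2$, \ $2\rho\leq a$ \ and \ $\mu(\rho+4)/2=\tau a$. Hence
\[
1/\gamma_*\leq2\kappa^2\Df\,\Lambda^a.
\]
This gives the two lower bounds, since $a\leq\rho(\rho^2+5\rho+8)/2$. As $48(d+1)\leq(3d+7)^2$, it also shows that $e^{n\tau}\geq\Lambda^{1+a}$ implies the condition of item~\ref{it:3}.

In a Hilbert space $\kappa=1$, so $r_m$ is the ratio in (FI) and $r_0=1$. Let $e^{-\nu}$ be a lower bound for that ratio when $m=1$, for instance $\Df^{-1}e^{-\mu}$. Then \eqref{eq:identity} and $r\leq1$ give $r_{m+1}\geq e^{-\nu}r_m$. So (FI) holds with constants $1$ and $\nu$.
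\end{proof}

\begin{remark}\label{rem}
The threshold for $n$ has to depend on $\Df$. Take $d=1$ in the Euclidean plane, let $h\geq4$ be a power of $4$, and set
\[
T_\lambda:=\begin{pmatrix}\lambda&h(\lambda-1)\\0&1\end{pmatrix},\qquad
A_0:=T_{2/h},\qquad A_k:=T_4\quad(k\neq0).
\]
For $n\geq1$ we have $A(k,n)=T_\lambda$, where $\lambda\in\{4^n,4^n/(2h)\}$ is a power of $2$ other than $1$. So $\frac h2\max(\lambda,1)\leq\|T_\lambda\|\leq2h\max(\lambda,1)$, which gives
\[
4^{n-1}\leq\sigma_1(k,n)\leq2h\,4^n,\qquad \sigma_2(k,n)\leq2/h.
\]
Hypothesis~\ref{hyp} therefore holds with $\Ds=16$, $\tau=\mu=\log4$ and $\Df=16h^2$. The fast and slow spaces are spanned by $u=(1,0)$ and $(-h,1)$, and $\gamma(E_0,F_0)\,\sigma_1(0,n)\geq1/3$. But $\|A(0,n)u\|=4^n/(2h)$. For fixed $n$ and large $h$, the first estimate of item~\ref{it:3} fails, whatever positive constant replaces $\frac35$.
\end{remark}

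\appendix
\section{Determinants in Banach spaces}\label{app}

Throughout, $\R^d$ and $\R^{d+1}$ are Euclidean. For matrices, the $\sigma_i$ are then the usual singular values.

\subsection{Approximation by operators of rank $d$}

We include Ullrich's argument for completeness.

\begin{lemma}[Ullrich \cite{Ull}]\label{lem:ullrich}
If $\sigma_d(T)>0$, there is an operator $L$ of rank at most $d$ with $\|T-L\|\leq3(d+1)\,\sigma_{d+1}(T)$.
\end{lemma}

\begin{proof}
Let $J>0$ be the supremum of $|\det(\Phi TU)|$ over maps $U:\R^d\to X$ and $\Phi:X\to\R^d$ of operator norm at most $1$. Choose such a pair with $|\det(\Phi TU)|\geq eJ/3$, and put $L:=TU(\Phi TU)^{-1}\Phi T$. Let $x\in X$ and $\phi\in X^*$ have norm $1$, and let $s:=1/(d+1)$. The maps
\[
U':=(\sqrt{1-s}\,U,\sqrt s\,x):\R^{d+1}\to X,\qquad
\Phi':=(\sqrt{1-s}\,\Phi,\sqrt s\,\phi):X\to\R^{d+1}
\]
have norm at most $1$. By Schur's formula and $(1-s)^d\geq1/e$,
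\[
|\det(\Phi'TU')|=s(1-s)^d\,|\det(\Phi TU)|\,|\phi(Tx-Lx)|\geq\frac{J\,|\phi(Tx-Lx)|}{3(d+1)}.
\]
Compressing $\Phi'TU'$ to its first $d$ singular directions shows that the product of its first $d$ singular values is at most $J$. The last one is at most $\sigma_{d+1}(T)$. So the left-hand side is at most $J\sigma_{d+1}(T)$.
\end{proof}

\subsection{The Jacobian}

The next lemma is Auerbach's construction. Item~\ref{p:1} of proposition~\ref{prop} is also classical; compare \cite{GTQ} and \cite[appendix A]{QTZ}.

\begin{lemma}\label{lem:auerbach}
Let $U$ and $\Phi$ be normalized families and let $Z$ be an operator.
\begin{enumerate}
\item Each of $U$ and $ZU$ can be written $WR$, with $W$ an Auerbach family of $X$ and $R$ a $d\times d$ matrix.
\item Each of $\Phi$ and $\Phi Z$ can be written $R\Psi$, with $\Psi$ an Auerbach family of $X^*$ and $R$ a $d\times d$ matrix.
\end{enumerate}
Here $|\det R|\leq1$ for $U$ and $\Phi$, and $|\det R|\leq\Sigma(Z)$ for $ZU$ and $\Phi Z$.
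\end{lemma}

\begin{proof}
Take a $d$-dimensional space $E$ containing the family, and a normalized basis $W$ of $E$ of maximal volume. Maximality gives $|\det R|\leq1$ for $U$. By Cramer's rule it also shows that the coordinate functionals of $W$ have norm $1$, so $W$ is Auerbach. Extend them by Hahn--Banach to a normalized family $\Theta$ in $X^*$. If $ZU=WR$, then $R=\Theta ZU$, so $|\det R|\leq\Sigma(Z)$.

The same argument works for $E\subset X^*$. In that case $E$ is the dual of the finite-dimensional space $X/\bigcap_{\phi\in E}\ker\phi$. So the coordinate functionals are evaluations at vectors of $X$ of norm arbitrarily close to $1$, which suffices.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop}]
{\it Item \ref{p:1}.} Auerbach families satisfy $\|\Psi\|\,\|W\|\leq\kappa^{1/d}$, so
\begin{equation}\label{eq:compress}
\sigma_i(\Psi TW)\leq\kappa^{1/d}\sigma_i(T).
\end{equation}
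With lemma~\ref{lem:auerbach} this gives $\Sigma(T)\leq\kappa\Pi(T)$. Writing $ZU=WR$ gives $\Sigma(TZ)\leq\Sigma(T)\Sigma(Z)$.

For the lower bound, fix $0<c<1$. Choose inductively a unit vector $u_j$ annihilated by $\phi_1T,\dots,\phi_{j-1}T$ with $\|Tu_j\|\geq c\,\sigma_j(T)$, and a unit functional $\phi_j$ with $\phi_j(Tu_j)=\|Tu_j\|$. This is possible because $j-1$ functionals have a common nonzero null vector in every $j$-dimensional space. The matrix $\Phi TU$ is triangular, so $\Sigma(T)\geq c^d\,\Pi(T)$. Let $c\to1$.

{\it Item \ref{p:2}.} As $0\leq r\leq1$, we may assume $dt\leq1$. Then $(1+t)^d-1\leq2dt$. Put $\eta:=2d\kappa t$. For Auerbach families $\Psi,W$ and $i\leq d$,
\[
|\sigma_i(\Psi LW)-\sigma_i(\Psi TW)|\leq\kappa^{1/d}\|L-T\|\leq t\kappa^{1/d}\sigma_i(T).
\]
Expanding the product of the singular values and using \eqref{eq:compress}, we get
\[
\big|\,|\det(\Psi LW)|-|\det(\Psi TW)|\,\big|\leq\kappa\big((1+t)^d-1\big)\Pi(T)\leq\eta\,\Sigma(T).
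\]
The matrices $R$ of lemma~\ref{lem:auerbach} multiply both determinants by the same factor. Hence $|\Sigma(L)-\Sigma(T)|\leq\eta\Sigma(T)$, and both $|\Sigma(LZ)-\Sigma(TZ)|$ and $|\Sigma(ZL)-\Sigma(ZT)|$ are at most $\eta\Sigma(T)\Sigma(Z)$. So each term on the right of
\[
r(T,Z)-r(L,Z)=\frac{\Sigma(TZ)-\Sigma(LZ)}{\Sigma(T)\Sigma(Z)}+r(L,Z)\,\frac{\Sigma(L)-\Sigma(T)}{\Sigma(T)}
\]
is at most $\eta$ in absolute value. The same computation applies with $Z$ on the left.

{\it Item \ref{p:3}.} Factor $L=V\Theta$ with $\Theta:X\to\R^d$ and $V:\R^d\to X$. Then
\[
\Sigma(SLZ)=\sup_\Phi|\det(\Phi SV)|\cdot\sup_U|\det(\Theta ZU)|.
\]
The first factor cancels in $\Sigma(SLZ)/\Sigma(SL)$, so this quotient does not depend on $S$.

{\it Item \ref{p:4}.} Let $w_1\in\range L$ be a unit vector and let $v\in\ker L'$. Choose inductively unit functionals $\psi_j$ with $\psi_j(w_j)=1$ and, for $j<d$, unit vectors $w_{j+1}\in\range L$ annihilated by $\psi_1,\dots,\psi_j$. Then $\det(\Psi W)=1$ and $W$ is a basis of $\range L$, so $L=W(\Psi W)^{-1}\Psi L$. For normalized $\Phi$ and $U$,
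\[
|\det(\Phi L'LU)|=|\det(\Phi L'W)|\,|\det(\Psi LU)|\leq\|w_1-v\|\,\Sigma(L')\,\Sigma(L),
\]
because replacing $w_1$ by $w_1-v$ does not change $L'W$. Thus $r(L',L)\leq\|w_1-v\|$.
\end{proof}

\end{document}
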